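\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\ess}{\operatorname{ess}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\e}{\varepsilon}
\newcommand{\f}{\varphi}

\theoremstyle{plain}
\newtheorem{THEOREM}{Theorem}
\newtheorem{LEMMA}[THEOREM]{Lemma}
\theoremstyle{definition}
\newtheorem{REMARK}[THEOREM]{Remark}

\begin{document}

\title[Essential spectrum by rescaling at a saddle]{Essential spectrum of the
linearized 2D Euler operator by rescaling at a saddle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shvydkoy and Latushkin proved that a nonzero Lyapunov--Oseledets exponent
$\lambda$ of a smooth steady Euler flow on the torus places the line
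$m\lambda+i\R$ in the essential spectrum of the linearized vorticity operator
on the Sobolev space of integer order $m\neq0$. We give a short proof of this
theorem. The test functions are explicit trigonometric polynomials
concentrating at a stagnation point, and the main estimate is Taylor's formula
for their coefficients. The same computation yields the whole strip
$|\re z|\le|m\lambda|$, for every real $m$.
\end{abstract}

\maketitle

\section{Introduction}

Consider a smooth time-independent velocity field $u$ on
$\T^2=\R^2/2\pi\Z^2$ that solves the Euler equations
\[
\langle u,\nabla\rangle u+\nabla P=0,\qquad \dv u=0 .
\]
Infinitesimal perturbations $w$ of its vorticity evolve under the operator
\begin{equation}\label{defL}
L=-A+K,\qquad Aw=\langle u,\nabla\rangle w,\qquad
Kw=-\langle\curl^{-1}w,\nabla\rangle\curl u .
\end{equation}

Friedlander and Vishik \cite{FV} and Lifschitz and Hameiri \cite{LH} showed that
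short waves make every flow with a hyperbolic stagnation point linearly
unstable. In the energy norm, this mechanism determines the essential spectral
radius of the group \cite{V} and the edge of the essential spectrum of its
generator \cite{LV}. The main theorem of Shvydkoy and Latushkin \cite{SL} says
that, on the Sobolev space of integer order $m\ne0$, every nonzero
Lyapunov--Oseledets exponent $\lambda$ of the flow satisfies
$m\lambda+i\R\subset\sigma_{\ess}(L)$. In \cite{SLband} the same authors filled
in the strip between these lines, giving the details for $m=1$. Shvydkoy
\cite{S} later treated general advective equations and real $m$, by means of
pseudodifferential calculus and Ma\~n\'e sequences. For the case $m=0$ see
also Cox \cite{Cox}.

The purpose of this note is to prove the theorem of \cite{SL} more simply. The
approximate eigenfunctions of \cite{SL,SLband} live in long thin tubes around a
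separatrix. To estimate them one needs the stable manifold theorem,
coordinates that straighten the nonlinear flow, the chain rule of order $m$ in
these coordinates, a cut-off adapted to $m$, and a correction of the mean. Our
proof needs none of these.

We concentrate the test function at the stagnation point itself, and we
prescribe its Fourier coefficients. If the point is the origin, we take
\[
w(x)=\sum_{k\in\Z^2}G(\e k)e^{i\langle k,x\rangle},\qquad
G\in C_0^\infty(\R^2\setminus\{0\}).
\]
As $\e\to0$, the operator $L$ acts on the profile $G$ as the \emph{linear}
vector field $Du(0)^\top\xi$, and the Sobolev norm becomes an $L_2$-norm with
weight $|\xi|^{2m}$. The order $m$ is then only an exponent in an integral of
one variable.

Several ingredients are borrowed. From \cite{SL} we take the splitting
\eqref{defL}, the removal of $K$ by weakly null sequences, the reduction to a
stagnation point, and test functions of the form ``exponential times two
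cut-offs,'' which we use in the frequency plane. The transport of wave vectors
by a linear flow goes back to Kelvin; see \cite{CC,FV,LH}. Rescaling at a point
to obtain a model operator is a standard device of Fredholm theory, and
perturbations concentrating at saddles were observed numerically in
\cite{ZPS}. What we contribute is the argument of Section~\ref{prfs}, which we
have not found in the literature. The spectral picture itself is known.

\section{Notation and Preliminaries}\label{prelim}

For $m\in\R$, let $H^0_m$ be the space of distributions
$w=\sum_{k\ne0}w_ke^{i\langle k,x\rangle}$ on $\T^2$ with
\[
\|w\|_m^2=\sum_{k\neq0}|k|^{2m}|w_k|^2<\infty .
\]
Here $\langle\cdot,\cdot\rangle$ is the bilinear dot product. The spaces
$H^0_m$ and $H^0_{-m}$ are dual under the pairing
$(f,w)=\sum f_k\overline{w_k}$, and adjoints refer to this pairing. Since
$\dv u=0$, we have $(Af,w)=-(f,Aw)$ for every distribution $f$ and smooth $w$.
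The operator $K$ gains one derivative, so it is compact on each $H_m^0$. The
operator $L$ is taken with its maximal domain. We write $a\lesssim b$ for
$a\le cb$, and $a\asymp b$ for $a\lesssim b\lesssim a$.

As in \cite{SL}, the essential spectrum $\sigma_{\ess}(L;H_m^0)$ is the spectrum
with the isolated eigenvalues of finite algebraic multiplicity removed. If $z$
lies outside it, the Riesz projection $\Pi$ at $z$ has finite rank (it is zero
at a resolvent point), and $L-z$ is invertible on $\ker\Pi$
\cite[III.6.4--5]{Kato}. Thus there is a bounded operator $R$, with range in
the domain of $L$, such that
\begin{equation}\label{param}
(L-z)R=I-\Pi,\qquad R(L-z)=I-\Pi\ \text{ on the domain of }L .
\end{equation}

Let $\f_t$ be the flow of $u$. Let $\Sigma$ be the set of Lyapunov--Oseledets
exponents of $D\f_t$ with respect to all invariant probability measures, and
put $\Lambda=\sup\Sigma$. By the Multiplicative Ergodic Theorem \cite{Os}, for
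each $\lambda\in\Sigma$ there are a point $x$ and a vector $v\neq0$ such that
\begin{equation}\label{met}
\lim_{t\to+\infty}t^{-1}\log|D\f_t(x)v|
=\lim_{t\to-\infty}t^{-1}\log|D\f_t(x)v|=\lambda .
\end{equation}

\section{Main Results}

\begin{THEOREM}\label{T:main}
Let $m\in\R$ and $\lambda\in\Sigma\setminus\{0\}$. Then
\[
\{z\in\C:|\re z|\le|m\lambda|\}\subset\sigma_{\ess}(L;H^0_m).
\]
In particular, $m\Sigma\setminus\{0\}+i\R\subset\sigma_{\ess}(L;H^0_m)$ for
every $m\in\Z\setminus\{0\}$.
\end{THEOREM}

The last assertion is the main theorem of \cite{SL}. The proof uses nothing
about $K$ except compactness. Taking $K=0$, we see that the strip also lies in
$\sigma(A;H_m^0)$.

Two further theorems are proved in \cite{SL}. They play no part in the proof of
Theorem~\ref{T:main}, but for completeness we derive them in the Appendixes.
The flow is said to have \emph{arbitrarily long trajectories} if it has a
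nonperiodic orbit, or periodic orbits of arbitrarily large prime period. The
essential growth bound of the semigroup generated by $L$ is denoted by
$\omega_{\ess}(L)$.

\begin{THEOREM}\label{T:axis}
For a flow with arbitrarily long trajectories and any $m\in\Z$, the set
$\sigma_{\ess}(L;H^0_m)$ contains $i\R$. It equals $i\R$ when $m=0$.
\end{THEOREM}

\begin{THEOREM}\label{T:growth}
On $H_m^0$, $m\in\Z$, both $\omega_{\ess}(L)$ and $\omega_{\ess}(-L)$ are equal
to $|m|\Lambda$.
\end{THEOREM}

\section{Proofs}\label{prfs}

The first two lemmas are routine reductions. The first is a remark from
\cite{SL}, which we reprove.

\begin{LEMMA}\label{L:saddle}
If $\lambda\in\Sigma\setminus\{0\}$, then $u$ vanishes at some point $x$ where
$Du(x)$ has the eigenvalues $\pm\lambda$.
\end{LEMMA}

\begin{proof}
Take $x$ and $v$ from \eqref{met}. Then $|D\f_t(x)v|$ tends to $0$ in one
direction of time and to $\infty$ in the other, while
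$D\f_t(x)u(x)=u(\f_tx)$ stays bounded. Since $\det D\f_t=1$,
\[
\det[\,v,\,u(x)\,]=\det[\,D\f_t(x)v,\,u(\f_tx)\,].
\]
The first direction of time therefore shows that $u(x)$ is a multiple of $v$,
and the second shows that this multiple is zero. Hence $D\f_t(x)=e^{tDu(x)}$,
and $\lambda$ is the real part of an eigenvalue of $Du(x)$. The eigenvalues of
a real traceless $2\times2$ matrix are opposite, and are either real or purely
imaginary, so they are $\pm\lambda$.
\end{proof}

\begin{LEMMA}\label{L:apriori}
Suppose that $z\notin\sigma_{\ess}(L;H^0_m)$ or that
$-\bar z\notin\sigma_{\ess}(L;H^0_{-m})$. Then there are a constant $C$ and a
compact operator $T$ on $H_m^0$ such that, for all smooth $w$ with zero mean,
\begin{equation}\label{apriori}
\|w\|_m\le C\|(A+z)w\|_m+\|Tw\|_m .
\end{equation}
\end{LEMMA}

\begin{proof}
In the first case \eqref{param} gives $w=-R(A+z)w+(RK+\Pi)w$. In the second
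case $(-A+K+\bar z)R=I-\Pi$ on $H^0_{-m}$, and pairing this identity with $w$
gives $w=R^*(A+z)w+(R^*K^*+\Pi^*)w$.
\end{proof}

The next lemma is the main step. Assume that $u(0)=0$, and put
\[
B=Du(0),\qquad M=\langle B^\top\xi,\nabla_\xi\rangle .
\]
For $G\in C_0^\infty(\R^2\setminus\{0\})$ and $0<\e<1$ define
\[
S_\e G=\e^{m+1}\sum_{k\in\Z^2}G(\e k)e^{i\langle k,x\rangle},\qquad
[G]^2=\int_{\R^2}|\xi|^{2m}|G(\xi)|^2\,d\xi .
\]
Note that $S_\e G$ is a trigonometric polynomial with zero mean.

\begin{LEMMA}\label{L:scale}
Fix $m\in\R$ and $G$. As $\e\to0$,
\begin{itemize}
\item[(a)] $\|S_\e G\|_m\to[G]$, and $S_\e G\to0$ weakly in $H^0_m$;
\item[(b)] $\|AS_\e G+S_\e MG\|_m=O(\e)$.
\end{itemize}
\end{LEMMA}

\begin{proof}
(a) The quantity $\|S_\e G\|_m^2=\e^2\sum_{k\ne0}|\e k|^{2m}|G(\e k)|^2$ is a
Riemann sum for $[G]^2$. Each fixed Fourier coefficient of $S_\e G$ vanishes
for small $\e$, which gives the weak convergence.

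(b) Write $u=\sum_j\hat u_je^{i\langle j,x\rangle}$. The conditions $\dv u=0$,
$u(0)=0$ and $Du(0)=B$ read
\[
\langle j,\hat u_j\rangle=0,\qquad \sum_j\hat u_j=0,\qquad
i\sum_j\langle j,h\rangle\hat u_j=Bh\quad(h\in\C^2).
\]
By the first, the $k$-th coefficient of $AS_\e G$ is
$\e^{m+1}\,i\sum_j\langle k,\hat u_j\rangle G(\e k-\e j)$. By the other two,
\[
i\sum_j\langle k,\hat u_j\rangle
\big(G(\e k)-\e\langle j,\nabla G(\e k)\rangle\big)
=-\langle\e k,B\nabla G(\e k)\rangle=-(MG)(\e k).
\]
So the $k$-th coefficient of $AS_\e G+S_\e MG$ is
$\e^{m+1}\,i\sum_{j\neq0}\langle k,\hat u_j\rangle r_j(k)$, where
\[
r_j(k)=G(\e k-\e j)-G(\e k)+\e\langle j,\nabla G(\e k)\rangle .
\]
Taylor's formula gives $|r_j(k)|\lesssim\e^2|j|^2$.

Fix $j\ne0$. If $k\neq0$ and $r_j(k)\ne0$, then $\e l\in\supp G$ for $l=k$ or
for $l=k-j$. There are $O(\e^{-2})$ such $k$, uniformly in $j$. For each of
them $|l|\asymp\e^{-1}$, and both $|k|/|l|$ and $|l|/|k|$ are at most
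$1+|j|\le2|j|$. Hence $|k|^{m+1}\lesssim|j|^{|m+1|}\e^{-m-1}$. By the triangle
inequality,
\begin{align*}
\|AS_\e G+S_\e MG\|_m
&\le\e^{m+1}\sum_{j\ne0}|\hat u_j|
 \Big(\sum_{k\ne0}|k|^{2m+2}|r_j(k)|^2\Big)^{1/2}\\
&\lesssim\e\sum_{j\ne0}|j|^{|m+1|+2}|\hat u_j| .
\end{align*}
The last series converges because $u$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
By Lemma~\ref{L:saddle}, after a translation and a change of sign of $\lambda$
if necessary, we may assume that $u(0)=0$ and that $B^\top e_\pm=\pm\lambda
e_\pm$ for a basis $e_+,e_-$ of $\R^2$, with $\lambda>0$. The strip is the same
for $m$ and $-m$, and it is invariant under $z\mapsto-\bar z$. By
Lemma~\ref{L:apriori} it therefore suffices to show that \eqref{apriori} is
impossible when
\begin{equation}\label{range}
m\le0,\qquad|\re z|\le|m|\lambda .
\end{equation}

Suppose that \eqref{apriori} holds. Substitute $w=S_\e G$ and let $\e\to0$. By
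Lemma~\ref{L:scale}, the compact term disappears and
\begin{equation}\label{model}
[G]\le C\,[(M-z)G]\qquad\text{for all }G\in C_0^\infty(\R^2\setminus\{0\}).
\end{equation}

Introduce coordinates $(t,s)\in\R^2$ on an open half-plane by
\[
\xi=e^{\lambda t}e_++se^{-\lambda t}e_- .
\]
Then $M=\partial_t$, the Jacobian is constant, and $|\xi|\asymp e^{\lambda|t|}$
for $1\le s\le2$. Fix a nonzero $\beta\in C_0^\infty(1,2)$, and fix
$\gamma\in C_0^\infty(-2,2)$ equal to $1$ on $[-1,1]$. For $N\ge1$ put
\[
G_N=e^{zt}\gamma(t/N)\beta(s),\quad\text{so that}\quad
(M-z)G_N=N^{-1}e^{zt}\gamma'(t/N)\beta(s).
\]
The weight $W(t)=e^{2(m\lambda|t|+t\re z)}$ is at most $1$ by \eqref{range}.
Hence, with constants independent of $N$,
\begin{align*}
[G_N]^2&\asymp\int W(t)|\gamma(t/N)|^2\,dt\ \ge\ \int_{-1}^1W(t)\,dt>0,\\
[(M-z)G_N]^2&\asymp N^{-2}\int W(t)|\gamma'(t/N)|^2\,dt\ \lesssim\ N^{-1}.
\end{align*}
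This contradicts \eqref{model} for large $N$.
\end{proof}

\begin{REMARK}
The lines $\re z=\pm m\lambda$ of \cite{SL} require no duality, whatever the
sign of $m$. For such $z$ we have $W\equiv1$ on a half-line. Taking a nonzero
$\gamma$ supported in that half-line gives $[(M-z)G_N]\lesssim N^{-1}[G_N]$. If
$\e_N\to0$ fast enough, the normalized polynomials $S_{\e_N}G_N$ then form a
weakly null approximate eigenfunction of $L$ at $z$. For $m>0$ and $z$ inside
the strip, our argument produces approximate eigenfunctions of $L^*$, whereas
\cite{SLband} constructs them for $L$.\hfill$\Diamond$
\end{REMARK}

\section*{Appendixes}

\begin{proof}[{\bf 1.} Proof of Theorem~\ref{T:axis}]
There may be no saddle here, so we follow the flow box construction of
\cite{SL}, with some shortcuts. Let $z\in i\R$. By Lemma~\ref{L:apriori} it
suffices to refute \eqref{apriori} for integers $m\ge0$.

Given $N\ge1$, take an orbit that is nonperiodic or has prime period greater
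than $4N$. Choose $x_0$ on it so that $q(t)=|u(\f_tx_0)|$ satisfies
$q\le2q(0)$ on $\R$. By Gronwall's inequality,
$q\ge e^{-\|Du\|_\infty}q(0)$ on $[-1,1]$.

Let $y(\tau)$ be the integral curve of $u^\perp/|u|^2$ with $y(0)=x_0$, where
$u^\perp=(-u_2,u_1)^\top$. The map $(t,\tau)\mapsto\f_t(y(\tau))$ has Jacobian
$1$ and is injective on $[-2N,2N]\times\{0\}$. It therefore defines coordinates
near this segment, in which $A=\partial_t$ and $\nabla\tau=u^\perp$. Fix a
nonzero odd $\beta\in C_0^\infty(\R)$. For $h\in C_0^\infty(-2N,2N)$ and small
$\e$ put
\[
w_\e^h=\e^{m-1/2}e^{-zt}h(t)\beta(\tau/\e).
\]
This function has zero mean, its support has area $O(\e)$, and
$(A+z)w^h_\e=w_\e^{h'}$. Its tensor of $m$-th derivatives is
\[
\e^{-1/2}e^{-zt}h(t)\beta^{(m)}(\tau/\e)\,(u^\perp)^{\otimes m}+O(\e^{1/2}).
\]
Thus $\|w^h_\e\|_m^2\to c\int q^{2m}|h|^2dt$, with $c>0$ depending only on
$\beta$ and $m$, and $w_\e^h\to0$ weakly. So \eqref{apriori} would imply
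\[
\int q^{2m}|h|^2\,dt\le C^2\int q^{2m}|h'|^2\,dt .
\]
Take $h(t)=\gamma(t/N)$, with $\gamma$ as in the proof of
Theorem~\ref{T:main}. The left side is $\gtrsim q(0)^{2m}$ and the right side
is $\lesssim q(0)^{2m}/N$, with constants independent of $N$ and of the orbit.
This is impossible for large $N$.

For $m=0$ the inclusion $\sigma_{\ess}(L)\subset i\R$ follows from
Theorem~\ref{T:growth} and fact (iii) below.
\end{proof}

\begin{proof}[{\bf 2.} Proof of Theorem~\ref{T:growth}]
Let $\mu(t)=\max_x\|D\f_t(x)\|$. Then $\mu(-t)=\mu(t)\ge1$ because
$\det D\f_t=1$, and $t^{-1}\log\mu(t)\to\Lambda$ as $t\to\infty$ by
\cite[Thm.~8.15]{CL}. Write $\|\cdot\|_{\ess}$ for the distance to the compact
operators. For a semigroup generator $X$ we use three standard facts
\cite[IV.2.10--12]{EN}:
\begin{itemize}
\item[(i)] $\omega_{\ess}(X)=\lim_{t\to\infty}t^{-1}\log\|e^{tX}\|_{\ess}$;
\item[(ii)] adding a compact operator to $X$ does not change $\omega_{\ess}(X)$;
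\item[(iii)] $\re z\le\omega_{\ess}(X)$ for all $z\in\sigma_{\ess}(X)$.
\end{itemize}

The operator $e^{tA}w=w\circ\f_t$ is an isometry of $H_0^0$. For $m\ge1$ the
chain rule gives
\[
\|e^{tA}w\|_m\le\mu(t)^m\|w\|_m+C_t\|w\|_{m-1}.
\]
If $w$ has only frequencies $|k|\ge n$, the last term is at most
$C_t\|w\|_m/n$. Letting $n\to\infty$, and using duality for $m<0$, we get
$\|e^{tA}\|_{\ess}\le\mu(t)^{|m|}$ for all $m\in\Z$ and $t\in\R$. By (i) and
(ii), $\omega_{\ess}(\pm L)\le|m|\Lambda$.

If $\Lambda>0$, the reverse inequalities follow from Theorem~\ref{T:main} and
(iii). If $\Lambda=0$, they follow from
$\omega_{\ess}(L)+\omega_{\ess}(-L)\ge0$, which holds because
$1\le\|e^{tL}\|_{\ess}\|e^{-tL}\|_{\ess}$.
\end{proof}

\end{document}
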